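\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbC}{\mathbb C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mN}{\mathcal N}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfj}{\mathbf j}
\newcommand{\bx}{\mathbf x}
\newcommand{\bB}{\mathbf B}
\newcommand{\tB}{\widetilde B}
\newcommand{\rr}{\mathrm r}
\newcommand{\cc}{\mathrm c}
\newcommand{\se}{\mathsf e}
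\newcommand{\sff}{\mathsf f}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Reddening sequences and canonical bases for exotic cluster structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exotic cluster structure of every aperiodic Belavin--Drinfeld pair, on every simply connected simple complex algebraic group $\mG$, has a reddening sequence.
So its Donaldson--Thomas transformation is a cluster transformation, and $\bbC[\mG]$ has a basis with non-negative structure constants containing the exotic cluster monomials.
This basis deforms the standard theta basis, respects the Peter--Weyl filtration, and determines the pair.
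In particular, every Belavin--Drinfeld triple gives a canonical basis of every irreducible representation of $\mG$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a simple complex algebraic group $\mG$ which is simply connected.
One purpose of the cluster structure on $\mG$ introduced by Berenstein, Fomin and Zelevinsky \cite{BFZ05} was to understand canonical bases of $\bbC[\mG]$.
Gekhtman, Shapiro and Vainshtein \cite{GSV12,GSV24} predicted that this structure belongs to a family governed by the Belavin--Drinfeld classification \cite{BD82}.
Each aperiodic pair $\gamma=(\gamma_\rr,\gamma_\cc)$ of BD maps should give an \emph{exotic} cluster structure $\mC_\gamma$ with upper cluster algebra $\bbC[\mG]$, compatible with the Poisson brackets of $\gamma$.
They constructed it for $SL_N$ \cite{GSV24,GSV23}.
Eisner and Stella \cite{ES26} defined candidate seeds for every $\mG$, the \emph{BD word seeds}, and settled the case of $Sp_{2n}$.

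Do the exotic structures also lead to canonical bases, and how do these compare with the standard one?
By the work of Gross, Hacking, Keel and Kontsevich \cite{GHKK18}, a \emph{reddening sequence} yields the basis predicted by the duality conjecture of Fock and Goncharov.
The existence of such a sequence means that the Donaldson--Thomas transformation is a composition of mutations.
This is known for double Bruhat cells and double Bott--Samelson cells \cite{Wen20,SW21}, for most moduli spaces of local systems \cite{GS18,GS19}, and for CGL extensions \cite{Yak26}.
For exotic structures we know only of small examples, such as the Cremmer--Gervais structure on $SL_3$ \cite{BMS19}.
The difficulty is that an exotic quiver is a standard one glued to itself along only some of the simple roots.
One can then neither sweep through a word from one end to the other, nor flip the edges of a triangulation.
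In this paper we treat all groups and all aperiodic pairs.

\subsection*{Main results}
As a preliminary step we show, by a uniform argument, that the BD word seeds define a cluster structure $\mC_\gamma$ with upper cluster algebra $\bbC[\mG]$ in every type (Theorem~\ref{thm: complete}).
For $SL_N$ and $Sp_{2n}$ this is the result of \cite{GSV23,ES26}.
Let $\omega$ be the Chevalley involution of $\mG$, and put $\gamma^{-1}=(\gamma_\rr^{-1},\gamma_\cc^{-1})$.

\begin{theorem}\label{thm: main}
Let $\gamma$ be an aperiodic BD pair of $\mG$.
\begin{enumerate}[(a)]
\item Every BD word seed of $\mC_\gamma$ has a reddening sequence.
\item Up to scalars, $\omega$ carries the clusters of $\mC_{\gamma^{-1}}$ to the clusters of $\mC_\gamma$.
\end{enumerate}
\end{theorem}

Left and right multiplication by the maximal torus grade $\bbC[\mG]$ by pairs of weights, the \emph{bidegrees}.
Let $K_\gamma$ be the convex cone spanned by the bidegrees
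\[
\beta_a=(\alpha_a-\alpha_{\gamma_\rr(a)},0)\quad(a\in\Gamma_\rr),\qquad
\beta_b=(0,\alpha_b-\alpha_{\gamma_\cc(b)})\quad(b\in\Gamma_\cc),
\]
where $\Gamma_\rr,\Gamma_\cc$ are the domains of $\gamma_\rr,\gamma_\cc$.
Let $M_\lambda\subseteq\bbC[\mG]$ be the span of the matrix coefficients of the irreducible representation $V(\lambda)$.

\begin{theorem}\label{thm: bases}
For every aperiodic BD pair $\gamma$, the theta functions of $\mC_\gamma$ which are regular on $\mG$ form a basis $\bB_\gamma$ of $\bbC[\mG]$, with the following properties.
\begin{enumerate}[(a)]
\item It contains the cluster monomials of $\mC_\gamma$. Its structure constants, and its Laurent coefficients in every cluster, are non-negative integers.
\item There is a bijection $f\mapsto f^\gamma$ from the standard basis $\bB_{(0,0)}$ to $\bB_\gamma$ such that, if $f$ has bidegree $\lambda$, all bidegrees occurring in $f^\gamma-f$ lie in $\lambda+(K_\gamma\setminus\{0\})$.
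\item For every dominant weight $\lambda$, the space $\bigoplus_{\mu\le\lambda}M_\mu$ is spanned by a subset of $\bB_\gamma$.
\item Distinct aperiodic pairs have distinct bases.
\end{enumerate}
\end{theorem}

A pair $(\gamma_\rr,0)$ is always aperiodic, so the next statement covers the whole Belavin--Drinfeld classification.

\begin{corollary}\label{cor: representations}
For every BD map $\gamma_\rr$, the basis $\bB_{(\gamma_\rr,0)}$ contains a basis of each summand of $\bbC[\mG]^{\mN_+}=\bigoplus_\lambda V(\lambda)^*$.
The Cartan products have non-negative integer coefficients in these bases, and the bijection of Theorem~\ref{thm: bases}(b) matches them with the standard ones.
\end{corollary}

To prove Theorem~\ref{thm: main}, we attach to a point of $\mG$ an octagon of flags, four of whose edges are identified in pairs by $\gamma$.
We then move its vertices one wall at a time.
Each intermediate family of octagons is a double Bott--Samelson cell up to torus bundles, and each step is a mutation.
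The process ends at the octagons of $\gamma^{-1}$ with the opposite orientation.
The $c$-vectors are read off from a degeneration of $\gamma$ to the standard pair.

Several ingredients have precedents.
Goncharov and Shen \cite{GS18,GS19} obtain Donaldson--Thomas transformations from a shift of flags along the boundary of a surface.
Lemma~\ref{lem: sliding} is the reflection of Shen and Weng \cite{SW21}.
The iteration in Proposition~\ref{prop: initial}(a) is of the kind used in \cite{Yak02,Lus04}, and on Weyl group elements our moves are partial conjugations as in \cite{He07}.
Belavin--Drinfeld bivectors on matrices are studied as deformations in \cite{LV26}.
We do not treat periodic pairs, and we do not claim that our sequences are maximal green.

\subsection*{Organization}
Section~\ref{sec: conventions} collects notation and the results we quote.
Section~\ref{sec: octagons} introduces octagons and their moves, and Section~\ref{sec: complete} proves completeness.
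Section~\ref{sec: charts} shows that the moves are mutations.
Theorem~\ref{thm: main} is proved in Section~\ref{sec: main}, and the statements on bases in Section~\ref{sec: bases}.

\section{Conventions and earlier results}\label{sec: conventions}

\subsection{Cluster algebras}
In a seed $(\bx,\tB)$, the rows of $\tB=(b_{jk})$ are labeled by all indices and the columns by the exchangeable ones.
We write $B$ for the principal part and $D$ for a positive diagonal matrix with $DB$ skew-symmetric.
Let $\mL(\bx)$ be the ring of Laurent polynomials in $\bx$ that are polynomial in the frozen variables.
Suppose that $\tB$ has full rank.
Then the upper cluster algebra is the upper bound $\mL(\bx)\cap\bigcap_k\mL(\mu_k\bx)$ \cite[Theorem~3.11]{GSV18}, and the same holds with the frozen variables inverted \cite[Corollary~1.9]{BFZ05}.
A cluster structure on $\mG$ is \newword{complete} if its upper cluster algebra is $\bbC[\mG]$.

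Put $y_k=\prod_jx_j^{-b_{jk}}$.
In accordance with this sign, we compute $c$-vectors and theta functions for $-\tB$, which has the same clusters as $\tB$.
Let $(\bx',\tB')$ be obtained by a sequence of mutations.
Its $c$-vectors $c_k$ are non-zero, each has entries weakly of one sign, and
\begin{equation}\label{eq: c}
y'_k=y^{c_k}P_k(y)/Q_k(y),\qquad \operatorname{sgn}b'_{k\ell}=\operatorname{sgn}(c_k^TDBc_\ell),
\end{equation}
where $P_k,Q_k$ are polynomials with constant term $1$; see \cite[Proposition~3.13]{FZ07}, \cite{NZ12} and \cite[Corollary~5.5]{GHKK18}.
The sequence is \newword{reddening} if all the $c_k$ are non-positive.
By \cite[Theorem~1.2]{NZ12}, reversing a reddening sequence for $-B$ gives, after relabeling, one for $B$.

\subsection{Lie theory}
We use the notation of \cite[Section~2.2]{ES26}.
Thus $\mH$, $\mN_\pm$, $\mB_\pm$, $W$ are the usual groups, and $\Gamma$ indexes the $r$ simple roots $\alpha_i$ and fundamental weights $\varpi_i$.
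A subset $K\subseteq\Gamma$ gives a Levi subgroup $\mG^K$ with derived Lie algebra $\mathfrak g_K$, unipotent subgroups $\mN_\pm^K$, Weyl group $W_K$ and longest element $w_0^K$.
We write $\Psi_K\subseteq\Psi$ for the root systems of $\mG^K$ and $\mG$, and $*$ for $-w_0$.
Put $\se_i(c)=\exp(cE_i)$ and $\sff_i(c)=\exp(cF_i)$; the automorphism $\omega$ exchanges them.
The generalized minor $\Delta_{\lambda,\mu}$ has bidegree $(\lambda,\mu)$, satisfies $\Delta_{\lambda,\mu}\circ\omega=\Delta_{-\lambda,-\mu}$ \cite[Proposition~2.7]{FZ99}, and
\begin{equation}\label{eq: minors}
\Delta_{\lambda,\mu}(\se_i(c)U)=
\begin{cases}
\Delta_{\lambda,\mu}(U)&\text{if }\lambda(\alpha_i^\vee)\le0,\\
\Delta_{\lambda,\mu}(U)+c\,\Delta_{s_i\lambda,\mu}(U)&\text{if }\lambda(\alpha_i^\vee)=1.
\end{cases}
\end{equation}
The ring $\bbC[\mG]$ is factorial and its units are constant.
By Zariski's main theorem, an injective morphism to $\mG$ from a smooth irreducible variety of the same dimension is an open immersion.

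A \newword{flag} is a point of $\mG/\mB_+$, and $F^\pm$ is the flag fixed by $\mB_\pm$.
The Weyl distance is given by $\delta(gF^+,gwF^+)=w$, and flags at distance $w_0$ are \newword{opposite}.
If $\len(uv)=\len(u)+\len(v)$, then $\delta(A,C)=uv$ exactly when some flag $E$ has $\delta(A,E)=u$ and $\delta(E,C)=v$.
This $E$ is unique and depends regularly on $(A,C)$.
The flags whose distance from a given flag lies in $W_K$ form a \newword{residue} $R$ of type $K$, called a \newword{panel} if $|K|=1$.
The \newword{projection} $\pr_RC$ is the flag of $R$ closest to $C$.

Let $\mG^\circ=\mB_+w_0\mB_+\cap\mB_-w_0\mB_-$.
For $U\in\mG^\circ$ define $n_\rr(U)\in\mN_+$ and $n_\cc(U)\in\mN_-$ by $UF^+=n_\rr(U)F^-$ and $\mB_-U=\mB_-w_0n_\cc(U)$.
In terms of extremal weight vectors,
\begin{equation}\label{eq: n}
n_\rr(U)\,v_{w_0\varpi_i}=Uv_{\varpi_i}/\Delta_{w_0\varpi_i,\varpi_i}(U).
\end{equation}
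Orbits of unipotent groups on affine varieties are closed.
So if a tuple of vectors has trivial stabilizer in a closed subgroup of $\mN_+$, an element of that subgroup is a polynomial function of its values on the tuple.

\subsection{BD pairs and the map $h_\gamma$}
A \newword{BD map} is an injective isometry $\gamma_\bullet\colon\Gamma_\bullet\to\Gamma$, with $\Gamma_\bullet\subseteq\Gamma$, which has no periodic points.
We write $\Gamma'_\bullet$ for its image.
The \newword{roots} of a pair $\gamma=(\gamma_\rr,\gamma_\cc)$ are the row roots $a\in\Gamma_\rr$ and the column roots $b\in\Gamma_\cc$.
Their bidegrees $\beta_a,\beta_b$ are linearly independent.
The alternating map is the partial map sending a row root $a$ to the column root $\gamma_\rr(a)^*$, and a column root $b$ to the row root $\gamma_\cc(b)^*$.
The pair is \newword{aperiodic} if this map has no periodic points, which we assume from now on.
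Then $\gamma^{-1}$ is aperiodic too, since its alternating map is conjugate to the inverse one.

We also write $\gamma_\rr$ for the endomorphism of $\mN_+$ sending $\se_a(c)$ to $\se_{\gamma_\rr(a)}(c)$ for $a\in\Gamma_\rr$ and the other $\se_i(c)$ to $1$.
The endomorphism $\gamma_\cc$ of $\mN_-$ is defined in the same way.
For $U\in\mG^\circ$ put
\begin{equation}\label{eq: h}
h_\gamma(U)=H_\rr UH_\cc,\qquad H_\rr=\cdots\gamma_\rr^2(n_\rr)\gamma_\rr(n_\rr),\qquad H_\cc=\gamma_\cc(n_\cc)\gamma_\cc^2(n_\cc)\cdots,
\end{equation}
with $n_\bullet=n_\bullet(U)$.
Equivalently, $H_\rr=\gamma_\rr(m)$, where $m=H_\rr n_\rr$ is the unique solution in $\mN_+$ of
\begin{equation}\label{eq: Lang}
\gamma_\rr(m)^{-1}m=n_\rr(U).
\end{equation}
This is the map of \cite{GSV23} in the form of \cite[Section~2.4]{ES26}, where the factor $\overline V_\rr$ is the image of $n_\rr(U)$ under the projection $\mN_+\to\mN_+^{\Gamma_\rr}$.

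For a cocharacter $\nu=(\nu_\rr,\nu_\cc)$ of $\mH\times\mH$ let $\rho_z(U)=\nu_\rr(z)U\nu_\cc(z)$.
The \newword{order} and the \newword{initial term} of a rational function $f\ne0$ are defined by
\[
f\circ\rho_z=z^{\ord f}\big(\ini f+O(z)\big),\qquad\ini f\ne0.
\]
We call $\nu$ \newword{admissible} if $\beta_a(\nu)>0$ for every root $a$ of $\gamma$.

\begin{lemma}\label{lem: degeneration}
Suppose that $\beta_a(\nu)\ge0$ for all roots $a$, and let $\gamma'$ be the restriction of $\gamma$ to the roots with $\beta_a(\nu)=0$.
Then $h_z=\rho_z^{-1}h_\gamma\rho_z$ extends to a morphism $\bbC\times\mG^\circ\to\mG$ with $h_0=h_{\gamma'}$.
The map $h_\gamma$ is dominant, and
\[
\ord(f\circ h_\gamma)=\ord f,\qquad\ini(f\circ h_\gamma)=(\ini f)\circ h_{\gamma'}.
\]
In particular, $h_\gamma$ preserves initial terms if $\nu$ is admissible.
If $\gamma'=\gamma$, it commutes with $\rho_z$.
\end{lemma}
\begin{proof}
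The map $h_z$ is given by \eqref{eq: h} with the endomorphisms $\se_a(c)\mapsto\se_{\gamma_\rr(a)}(z^{\beta_a(\nu)}c)$ and $\sff_b(c)\mapsto\sff_{\gamma_\cc(b)}(z^{\beta_b(\nu)}c)$.
This proves the first and the last claim.
For $f\in\bbC[\mG]$ we get
\[
f\circ h_\gamma\circ\rho_z=f\circ\rho_z\circ h_z=z^{\ord f}\big((\ini f)\circ h_{\gamma'}+O(z)\big).
\]
For admissible $\nu$ the map $h_{\gamma'}$ is the identity, so $h_\gamma$ is dominant.
The same applies to every restriction of $\gamma$, so the displayed coefficient is never zero.
The formulas extend to quotients.
\end{proof}

\subsection{The BD word seeds}\label{sec: seeds}
We recall \cite[Definition~3.5]{ES26}.
Let $\bfi=(i_1,\dots,i_L)$ be a shuffle of two reduced words for $w_0$, one written with negative letters and one with positive letters.
The letter $i_p$ has level $|i_p|$ and sign $\varepsilon_p$, and stands between the slots $p-1$ and $p$.
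The letters of level $i$ divide the slots $0,\dots,L$ into \newword{chambers}; the one containing $q$ is $c_i(q)$.
The chambers $c_i(0),c_i(L)$ are \newword{end chambers}, and we call the others \newword{ordinary}.

Let $u_{\le q}$ be the product of the reflections of the negative letters at positions $\le q$, from left to right.
Let $v_{>q}$ be that of the positive letters at positions $>q$, from right to left.
The chamber $k=c_i(q)$ has the weights $\lambda_k^\rr=u_{\le q}\varpi_i$, $\lambda_k^\cc=v_{>q}\varpi_i$ and the minor $\Delta_k=\Delta_{\lambda_k^\rr,\lambda_k^\cc}$.
The root of $i_p$ is $u_{\le p-1}\alpha_{|i_p|}$ if $i_p<0$ and $v_{>p}\alpha_{i_p}$ if $i_p>0$.

For any word, the matrix $\tB(\bfi)$ has columns labeled by the ordinary chambers, and its entries vanish except for
\begin{equation}\label{eq: B}
b_{c_i(p-1),c_i(p)}=-b_{c_i(p),c_i(p-1)}=\varepsilon_p\quad(i=|i_p|),\qquad
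b_{c_i(p),c_j(p)}=-\tfrac12\alpha_j(\alpha_i^\vee)(\varepsilon^{ij}_{p'}-\varepsilon^{ij}_p).
\end{equation}
Here $i\ne j$, the positions $p<p'$ are consecutive among those of level $i$ or $j$, and $\varepsilon_p^{ij}$ is $\varepsilon_p$ at level $j$ and $-\varepsilon_p$ at level $i$.
The rows of the chambers immediately to the left of the ordinary ones form a triangular matrix with diagonal entries $\pm1$.
So $\tB(\bfi)$ has full rank, and every matrix obtained from it by mutations has primitive columns.
The standard seed $\Sigma(\bfi)=((\Delta_k),\tB(\bfi))$ defines a complete cluster structure on $\mG$ \cite[Theorem~B]{QY25}, see also \cite{Oya25}.
It has a reddening sequence \cite[Theorem~1.3]{SW21}.

The \newword{thawed} chamber of a row root $a$ is $t_a=c_{a^*}(L)$, and that of a column root $b$ is $t_b=c_{b^*}(0)$.
For a root $a\in\Gamma_\bullet$ put $e_a(k)=\max(0,\lambda_k^\bullet(\alpha^\vee_{\gamma_\bullet(a)}))$, and define recursively
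\begin{equation}\label{eq: Phi}
\Phi_k=\Delta_k\prod_a\Phi_{t_a}^{e_a(k)}.
\end{equation}
Let $p_a$ be the position of the letter with root $\alpha_{\gamma_\bullet(a)}$, negative for a row root and positive for a column root.
Append to $\bfi$ a letter $-a^*$ for each row root and prepend a letter $b^*$ for each column root, both in decreasing order of these positions.
Restrict the matrix of the new word to the chambers of $\bfi$, keeping the ordinary and the thawed columns.
Finally, for each root $a$, with $p=p_a$ and $i=|i_p|$, add its \newword{dipole}: the entry $-\varepsilon_p$ at $(c_i(p-1),t_a)$, the entry $\varepsilon_p$ at $(c_i(p),t_a)$, and the opposite entries at the transposed places.
The result is $\tB_\gamma(\bfi)$, and $\Sigma^\Phi_\gamma(\bfi)=((\Phi_k),\tB_\gamma(\bfi))$ is a seed in $\bbC(\mG)$.
We denote its $y$-variables by $y_k^\Phi$.

\begin{theorem}[Eisner--Stella]\label{thm: ES}\leavevmode
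\begin{enumerate}[(a)]
\item The monomial transformation \eqref{eq: Phi} is unitriangular. Each $\Phi_{t_a}$ occurs on the right of \eqref{eq: Phi} for exactly one end chamber, with exponent $1$.
\item The ordinary columns of $\tB_\gamma(\bfi)$ and $\tB(\bfi)$ differ only in thawed rows. For ordinary $k$, $y_k^\Phi$ is the $y$-variable of $\Sigma(\bfi)$, and it has bidegree $0$.
\item The seeds $\Sigma^\Phi_\gamma(\bfi)$ of any two words are related by mutations at ordinary chambers.
\item The principal parts of $\tB(\bfi)$ and $\tB_\gamma(\bfi)$ are connected.
\item The transpose of $\mG$ exchanges the roles of rows and columns in $h_\gamma$ and in the seeds $\Sigma^\Phi_\gamma(\bfi)$.
\end{enumerate}
\end{theorem}
These statements are in \cite[Lemmas~2.1, 3.6, 3.8, 3.9, 3.14, 3.17, Theorem~3.10 and Corollaries~3.13, 3.16]{ES26}; for the bidegree see \cite[Lemma~4.22]{GSV10}.

\section{Octagons}\label{sec: octagons}

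\subsection{States}
Indices $j\in\{1,2,3,4\}$ are read cyclically.
For $X\in\mG$ consider the residues
\[
R_1=\mG^{\Gamma_\rr}F^+,\qquad R_2=\mG^{\Gamma'_\rr}F^-,\qquad R_3=X\mG^{\Gamma_\cc}F^-,\qquad R_4=X\mG^{\Gamma'_\cc}F^+.
\]
Let $K_j$ be the type of $R_j$, and $w_j=w_0^{K_j}$.
Intersection with $\mathfrak g_J$ identifies $\mG^JF^\pm$ with the variety of Borel subalgebras of $\mathfrak g_J$.
So the Lie algebra isomorphisms defined by $\gamma_\rr$ and $\gamma_\cc$ give isomorphisms $R_1\leftrightarrow R_2$ and $R_3\leftrightarrow R_4$.
We denote all of them by $\varphi\colon R_j\to R_{j'}$, where $j\mapsto j'$ is the involution $(12)(34)$.
They preserve Weyl distances up to isomorphisms of Dynkin diagrams $\tau_j\colon K_j\to K_{j'}$, which we extend linearly to $\Psi_{K_j}$.
For $m\in\mN_+$ and $F\in R_1$ we have
\begin{equation}\label{eq: phi}
\varphi(mF)=\gamma_\rr(m)\varphi(F),\qquad\varphi(F^+)=\pr_{R_2}F^+,\qquad\varphi(\pr_{R_1}mF^-)=\gamma_\rr(m)F^-.
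\end{equation}
Translating by $X^{-1}$ and applying $\omega$ turns $R_3,R_4$ into the residues $R_1,R_2$ of the BD map $\gamma_\cc$.
So statements about $R_1,R_2$ have counterparts for $R_3,R_4$.

\begin{definition}
An \newword{octagon} over $X$ is a cyclic sequence of flags
\[
A_1,\ C_1,\ A_2,\ C_2,\ A_3,\ C_3,\ A_4,\ C_4,\qquad C_j\in R_j,\quad A_j=\varphi(C_{j'}).
\]
Its \newword{corner} $j$ is the pair $(C_j,A_{j+1})$.
A \newword{state} is a tuple $u\in W^4$.
Let $Z(u)$ be the variety of pairs formed by $X$ and an octagon over $X$ with $\delta(C_j,A_{j+1})=u_j$ for all $j$.
Let $Y(u)\subseteq Z(u)$ be the open subset where $\delta(A_j,C_j)=w_j$ for all $j$.
The corner $j$ is \newword{initial} if $u_j=w_0w_{j+1}$ and \newword{final} if $u_j=w_jw_0$.
All corners are initial in the state $u^0$ and final in the state $u^\infty$.
\end{definition}

An octagon lies in $Y(u^0)$ if and only if $C_j$ is opposite to $C_{j+1}$ and $A_{j+1}=\pr_{R_{j+1}}C_j$ for all $j$.
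It lies in $Y(u^\infty)$ if and only if $A_j$ is opposite to $A_{j+1}$ and $C_j=\pr_{R_j}A_{j+1}$ for all $j$.

The map $\varphi$ sends the end of the corner $j$ to the beginning of the corner $\sigma(j)=(j+1)'$.
The involution $\sigma$ fixes $1,3$ and exchanges $2,4$.
A state defines a partial injection $\theta_u$ of $\{1,2,3,4\}\times\Psi$ by
\[
\theta_u(j,\alpha)=\big(\sigma(j),\tau_{j+1}(u_j^{-1}\alpha)\big)\qquad\text{if }u_j^{-1}\alpha\in\Psi_{K_{j+1}}.
\]

\begin{lemma}\label{lem: theta}
On the four copies of $\Psi$, the map $\theta_{u^0}$ is the linear extension of the partial maps of simple roots $\gamma_\rr^{-1}$, $\gamma_\cc$, ${*}\gamma_\cc^{-1}{*}$ and ${*}\gamma_\rr{*}$, respectively.
It has no periodic points.
\end{lemma}
\begin{proof}
Put $\kappa_J=w_0w_0^J$.
The identification of the flag variety of $\mathfrak g_J$ with $\mG^JF^+$ preserves the types of panels, and the one with $\mG^JF^-$ changes them by $\kappa_J$.
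Hence $\tau_1=\tau_2^{-1}=\kappa_{\Gamma'_\rr}\gamma_\rr$ and $\tau_4=\tau_3^{-1}=\kappa_{\Gamma_\cc}\gamma_\cc^{-1}$.
The four elements $(u_j^0)^{-1}$ are $\kappa_{\Gamma'_\rr}$, $\kappa_{\Gamma_\cc}$, $\kappa_{\Gamma'_\cc}^{-1}$, $\kappa_{\Gamma_\rr}^{-1}$.
The formulas follow, since BD maps intertwine the longest elements of their domain and image.
The map on simple roots has no periodic points: on the copies $1,3$ because $\gamma_\rr,\gamma_\cc$ have none, and on the copies $2,4$ by aperiodicity.
A periodic root would have periodic simple roots in its support.
\end{proof}

\begin{proposition}\label{prop: initial}\leavevmode
\begin{enumerate}[(a)]
\item For given $X$, the conditions of $Z(u^0)$ at the corners $j$ of a $\sigma$-orbit have at most one solution $(C_j)$. In particular $Z(u^0)\to\mG$ is injective, and $C_1=F^+$, $C_3=XF^-$ on $Z(u^0)$.
\item The formulas
\begin{equation}\label{eq: octagon}
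X=h_\gamma(U),\qquad(C_1,C_2,C_3,C_4)=H_\rr\cdot(F^+,F^-,UF^-,UF^+)
\end{equation}
define an isomorphism $\mG^\circ\to Y(u^0)$. Hence $h_\gamma\colon\mG^\circ\to\mG$ is an open immersion.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $(C_j)$ and $(\bar C_j)$ be two solutions, with $\delta(C_j,\bar C_j)\in W_{J_j}$ for subsets $J_j\subseteq\Gamma$.
Fix $j$, and write $J=J_j$, $K=K_{j+1}$.
Choose a flag of $R_{j+1}$ at distance $w_0^K$ from both $A_{j+1}$ and $\bar A_{j+1}$, and translate it to $F^+$.
Then $C_j=nF^-$ and $A_{j+1}=nw_0^KF^+$ with $n\in\mN_+$, and similarly for the second solution with some $\bar n$.
We have $n^{-1}\bar n\in\mN_+^{J^*}$, and this element acts on the residue through its projection to $\mN_+^{J^*\cap K}$.
Therefore $\delta(A_{j+1},\bar A_{j+1})\in w_0^KW_{J^*\cap K}w_0^K$.
Applying $\varphi$, we may replace $J_{\sigma(j)}$ by the image of $J_j$ under $\theta_{u^0}$.
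By Lemma~\ref{lem: theta}, iteration makes all the $J_j$ empty.
By \eqref{eq: phi}, $F^+$ solves the condition at the corner $1$, and likewise $XF^-$ at the corner $3$.

(b) In \eqref{eq: octagon} consecutive flags are opposite, and
\[
C_4=H_\rr n_\rr F^-,\quad X^{-1}C_2=(n_\cc H_\cc)^{-1}F^+,\quad X^{-1}C_3=F^-,\quad X^{-1}C_4=H_\cc^{-1}F^+.
\]
As $\gamma_\rr(H_\rr n_\rr)=H_\rr$ and $\gamma_\cc(n_\cc H_\cc)=H_\cc$, the octagon lies in $Y(u^0)$ by \eqref{eq: phi} and its counterpart.
Conversely, a point of $Y(u^0)$ has $C_2=H F^-$ and $C_4=XH'^{-1}F^+$ for unique $H\in\mN_+$, $H'\in\mN_-$.
Then $U=H^{-1}XH'^{-1}$ lies in $\mG^\circ$, and the condition $C_2=\varphi(\pr_{R_1}C_4)$ reads $H=\gamma_\rr(Hn_\rr(U))$.
So $H=H_\rr$ by \eqref{eq: Lang}, and in the same way $H'=H_\cc$.
\end{proof}

\subsection{Moves}
Let $i\in K_j$ satisfy $\len(s_iu_j)<\len(u_j)$, and put $i'=\tau_j(i)$.
The \newword{move} at $(j,i)$ multiplies $u_j$ on the left by $s_i$, and then $u_{\sigma(j)}$ on the right by $s_{i'}$.
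A state is \newword{reachable} if it is obtained from $u^0$ by moves.

\begin{proposition}\label{prop: moves}
Let $u$ be reachable.
\begin{enumerate}[(a)]
\item In a move $u\to u'$, the right multiplication increases the length. So moves preserve the sum of the lengths over each $\sigma$-orbit.
\item The move gives an isomorphism $Z(u)\to Z(u')$ over $\mG$. It replaces $C_j$ by the flag $C'_j$ with $\delta(C_j,C'_j)=s_i$ and $\delta(C'_j,A_{j+1})=s_iu_j$, and $A_{j'}$ by $\varphi(C'_j)$.
\item Every sequence of moves starting at $u$ is finite. If no move is possible at the corners of a $\sigma$-orbit, these corners are final.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $s$ act on $\{1,2,3,4\}\times\Psi$ by $s_i$ on the copy $j$ and trivially elsewhere.
Then $\theta_{u'}=s\theta_us$.
By Lemma~\ref{lem: theta}, $\theta_u$ has no periodic points, so it divides $\{1,2,3,4\}\times\Psi$ into finite \emph{strings}.
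The map $s$ sends the strings of $u$ to those of $u'$.
Call $(l,\alpha)$ an \emph{inversion} if $\alpha$ and $u_l^{-1}\alpha$ have opposite signs.
There are $2\sum_l\len(u_l)$ inversions.

(a) A string starts at some $(l,\alpha)$ with $\alpha\notin\Psi_{K_l}$, and ends at some $(l_1,\alpha')$ with $u_{l_1}^{-1}\alpha'\notin\Psi_{K_{l_1+1}}$.
The signs of $\alpha$ and $u_{l_1}^{-1}\alpha'$ determine the parity of the number of its inversions.
A move preserves both signs, since $W_K$ preserves the signs of the roots outside $\Psi_K$.
For $u^0$, the inversions are exactly the last elements of the strings.
So every string of every reachable state contains an inversion, and the total length never drops below that of $u^0$.
A move cannot increase the total length, so it preserves it.

(b) The flag $\varphi(C'_j)$ is at distance $s_{i'}$ from $A_{j'}$, the end of the corner $\sigma(j)$.
By (a), the new octagon lies in $Z(u')$.
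Conversely, $u'_{\sigma(j)}=(u'_{\sigma(j)}s_{i'})s_{i'}$ is a reduced factorization.
It determines $A_{j'}$, and hence $C_j$, from any point of $Z(u')$, and this gives the inverse morphism.

(c) After identifying strings by $s$, the left multiplication removes the inversions $(j,\pm\alpha_i)$.
The right multiplication creates inversions at their predecessors, and no other inversion changes.
So inversions travel towards the starts of their strings, and the process stops.
If no move is possible at $j$, then $u_j$ is minimal in $W_{K_j}u_j$.
Thus $\len(u_j)\le\len(w_0)-\len(w_j)$, with equality only for $u_j=w_jw_0$.
By (a) and the identity $\len(w_{j+1})=\len(w_{\sigma(j)})$, the sum of these inequalities over a $\sigma$-orbit is an equality.
\end{proof}

\section{Regularity and completeness}\label{sec: complete}

By Proposition~\ref{prop: initial}, $h_\gamma$ is birational.
Put $x_k=\Phi_k\circ h_\gamma^{-1}$.
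By Theorem~\ref{thm: ES}(c), the \newword{BD word seeds} $\Sigma_\gamma(\bfi)=(\bx,\tB_\gamma(\bfi))$ belong to one cluster structure $\mC_\gamma$.

\begin{theorem}\label{thm: complete}
The cluster structure $\mC_\gamma$ has full rank and is complete.
\end{theorem}

We first study one thawed chamber in a word adapted to it.
Let $a$ be a row root and $g=\gamma_\rr(a)$.
As $g\ne a$, the element $s_gw_0s_{a^*}=s_gs_aw_0$ has length $\len(w_0)-2$.
So there is a word with $i_1=-g$ and $i_L=-a^*$.
In such a word consider the four distinct chambers
\[
k_0=c_g(0),\qquad k_1=c_g(1),\qquad t^-=c_{a^*}(L-1),\qquad t=t_a,
\]
and put $\chi=\Delta_{t^-}/\Delta_t$.
By \eqref{eq: minors} and \eqref{eq: n}, $n_\rr(U)=n'\se_a(\chi(U))$, with $n'$ in the kernel of the projection $\mN_+\to\mN_+^{\{a\}}$.

\begin{lemma}\label{lem: yt}
In this word $\lambda^\rr_k(\alpha_g^\vee)\le0$ for all $k\ne k_0$, and $y_t^\Phi=\chi\Delta_{k_1}/\Delta_{k_0}$.
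Consequently, for every word and every root $a$, the function $y_{t_a}^\Phi$ has bidegree $\beta_a$, and $\tB_\gamma(\bfi)$ has full rank.
\end{lemma}
\begin{proof}
Every chamber $k\ne k_0$ contains a slot $q\ge1$, and $u_{\le q}^{-1}\alpha_g<0$.
This proves the first claim.

The letter appended for $a$ comes last.
By \eqref{eq: B}, the extended word contributes to the column $t$ the entry $-1$ at $t^-$, and the entry $-\alpha_a(\alpha_{a'}^\vee)$ at $t_{a'}$ for each row root $a'\ne a$.
The dipole of $a$ contributes $1$ at $k_0$ and $-1$ at $k_1$.
The letter $i_L$ has the root $\alpha_a$; so if $a=\gamma_\rr(a'')$, the dipole of $a''$ contributes $1$ at $t_{a''}$.
Put $\Pi_2=\Phi_{t_{a''}}$ in this case and $\Pi_2=1$ otherwise.
Then
\[
y_t^\Phi=\frac{\Phi_{k_1}\Phi_{t^-}}{\Phi_{k_0}\Pi_1\Pi_2},\qquad\Pi_1=\prod_{a'\in\Gamma_\rr\setminus\{a\}}\Phi_{t_{a'}}^{-\alpha_a(\alpha_{a'}^\vee)}.
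\]
The row weights of $k_0,k_1,t^-,t$ are $\varpi_g$, $\varpi_g-\alpha_g$, $\alpha_a-\varpi_a$, $-\varpi_a$.
The first two chambers have the column weight $w_0\varpi_g$, and the last two $\varpi_{a^*}$.
Since $\gamma_\rr$ is an isometry, \eqref{eq: Phi} gives $\Phi_{k_0}=\Delta_{k_0}\Phi_t$, $\Phi_{k_1}=\Delta_{k_1}\Pi_1$ and $\Phi_{t^-}=\chi\Phi_t\Pi_2$.
This proves the formula, and the bidegree is $\beta_a$.

By Theorem~\ref{thm: ES}(b), (c), this bidegree does not depend on the word, and column roots follow by transposition.
The ordinary $y_k^\Phi$ are multiplicatively independent of bidegree $0$, and the $\beta_a$ are linearly independent.
Hence the rank is full.
\end{proof}

\begin{lemma}\label{lem: Laurent}
The ring $\bbC[\mG]$ is contained in $\mL(\bx)$ and in $\mL(\mu_k\bx)$ for every exchangeable $k$.
\end{lemma}
\begin{proof}
We prove the equivalent statement for $S=h_\gamma^*\bbC[\mG]$ and the cluster $\Phi=(\Phi_k)$.

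\emph{Ordinary directions.}
The factor $H_\rr$ depends only on the projection of $n_\rr(U)$ to $\mN_+^{\Gamma_\rr}$.
This projection is a polynomial function of its values on the $v_{-\varpi_a}$, $a\in\Gamma_\rr$.
These values are sums of weight components of the vectors \eqref{eq: n} with $i=a^*$.
So $H_\rr$, and similarly $H_\cc$, is regular wherever the thawed minors do not vanish.
Thus $S$ lies in the localization of $\bbC[\mG]$ at the thawed minors.
By Theorem~\ref{thm: ES}(a), (b), the cluster $\Phi$ and its mutations at ordinary chambers differ from the standard ones by Laurent monomials in the thawed variables.
Completeness of the standard structure gives the claim for these clusters.

\emph{Reduction for a thawed direction.}
By transposition we may take $t=t_a$ with $a$ a row root.
Let $P$ be the exchange binomial at $t$.
We know that $S\subseteq\mL(\mu_t\Phi)[P^{-1}]$, and $P$ is coprime to the frozen variables.
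So we may invert the frozen variables.
We also freeze and invert the thawed variables other than $\Phi_t$.
The claim then says that $S$ lies in the upper bound of the resulting seed, which is independent of the word by full rank and Theorem~\ref{thm: ES}(c).

We use the word of Lemma~\ref{lem: yt}.
There $P$ is irreducible, as $\Phi_{k_1}$ has exponent $1$ in $y_t^\Phi$.
Let $\mO$ be the localization at $P$ of the Laurent ring of $\mu_t\Phi$, with valuation $\mathrm v$.
It suffices to show that $h_\gamma(U)\in\mG(\mO)$ for the generic element $U$.

\emph{The local computation.}
We have $\mathrm v(\Phi_k)=\delta_{kt}$ and $\mathrm v(1+y_t^\Phi)=1$.
As $e_a(k)=\delta_{kk_0}$, it follows that $\mathrm v(\Delta_k)=\delta_{kt}-\delta_{kk_0}$ and $\mathrm v(\chi)=-1$.
Put $U'=\se_g(\chi)U$.
By \eqref{eq: minors} and Lemma~\ref{lem: yt},
\[
\Delta_{k_0}(U')=\Delta_{k_0}(U)(1+y_t^\Phi),\qquad\Delta_k(U')=\Delta_k(U)\quad(k\ne k_0).
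\]
So $\mathrm v(\Delta_k(U'))=\delta_{kt}$.
Since $t$ is frozen in $\Sigma(\bfi)$, standard completeness gives $U'\in\mG(\mO)$.

Write $n_\rr(U')=n'\se_a(\chi)$ as above.
The formulas \eqref{eq: n} with $i\ne a^*$ show that $n'\in\mN_+(\mO)$.
Let $m'\in\mN_+(\mO)$ solve $\gamma_\rr(m')^{-1}m'=n'$.
Since $n_\rr(U)=\se_g(-\chi)n'\se_a(\chi)$, the solution of \eqref{eq: Lang} is $m'\se_a(\chi)$.
Hence
\[
H_\rr U=\gamma_\rr(m')\se_g(\chi)U=\gamma_\rr(m')U'\in\mG(\mO).
\]
Finally, $\mB_-U=\mB_-U''$ for $U''=\overline{s_g}^{\,-1}\sff_g(-1/\chi)U'\in\mG(\mO)$.
Modulo the maximal ideal, $\Delta_{\varpi_i,w_0\varpi_i}(U'')$ equals $\Delta_{c_i(1)}(U')$, which is a unit for every $i$.
So $n_\cc(U)=n_\cc(U'')$ and $H_\cc$ lie in $\mN_-(\mO)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: complete}]
For a cluster $\bx$ let $\Omega_\bx$ be the wedge product of the $d\log x_k$ for exchangeable $k$ and the $dx_k$ for frozen $k$.
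This form vanishes nowhere on $\operatorname{Spec}\mL(\bx)$, and mutations change only its sign.
Note also that, in full rank, a common unit of $\mL(\bx)$ and all the $\mL(\mu_k\bx)$ is constant.

Let $\Omega$ be an invariant volume form on $\mG$.
For a standard cluster, $\operatorname{Spec}\mL$ is open in $\mG$.
So $\Omega/\Omega_\Delta$ is such a common unit, and is constant.
By Theorem~\ref{thm: ES}(a), the product of the frozen $\Phi_k$ is the product of all the end minors, and $\Omega_\Phi=\pm\Omega_\Delta$.
For admissible $\nu$, each map $h_z$ of Lemma~\ref{lem: degeneration} is an open immersion.
So $h_z^*\Omega/\Omega$ has no zeros on $\bbC\times\mG^\circ$.
It is therefore independent of $z$, and equal to $1$.
We conclude that $\Omega_\bx$ is a constant multiple of $\Omega$.

Let $\bx'$ be $\bx$ or an adjacent cluster.
Lemma~\ref{lem: Laurent} gives a birational morphism $\operatorname{Spec}\mL(\bx')\to\mG$.
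It is \'etale by the previous paragraph, hence an open immersion.
The equation of a divisor missing all these open sets would be a common unit of the $\mL(\bx')$.
So their union has a complement of codimension at least $2$, and the upper bound is $\bbC[\mG]$.
\end{proof}

The variables of a cluster of $\mC_\gamma$ are pairwise non-associate primes of $\bbC[\mG]$.
Indeed, a factor of one of them is a scalar times a Laurent monomial in the cluster, and a Laurent monomial in the upper bound has no negative exponents.

\begin{remark}
The structure $\mC_\gamma$ is compatible with the Poisson brackets of $\gamma$, although we do not use this.
By \cite[Theorem~3.1]{GSV23}, $h_\gamma$ pulls such a bracket back to the standard one up to a Cartan term, so $\bx$ is log-canonical.
Let $x_\ell x'_\ell=M_++M_-$ be an exchange relation, and write $\{x_k,M_\pm\}=c_\pm x_kM_\pm$ for $k\ne\ell$.
The prime $x_\ell$ divides $M_++M_-$ and $\{x_k,x_\ell x'_\ell\}$, hence also $(c_+-c_-)x_kM_+$.
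Thus $c_+=c_-$, which is the compatibility condition.
\end{remark}

\section{Charts}\label{sec: charts}

\subsection{Open tori}
A cluster $\bx$ of $\mC_\gamma$ defines the \newword{cluster torus} $T(\bx)\subseteq\mG$ on which none of its variables vanishes.
An \newword{open torus} is an open subset of $\mG$ isomorphic to a torus as a variety.
Two open tori $T,T'$ are \newword{adjacent} if $T\setminus T'$ or $T'\setminus T$ is irreducible.
The next lemma lets us recognize mutations without computing exchange matrices.

\begin{lemma}\label{lem: tori}
Let $T'$ be an open torus on which the frozen variables do not vanish.
If $T'$ is adjacent to a cluster torus $T(\bx)$, then $T'=T(\mu_k\bx)$ for some $k$.
\end{lemma}
\begin{proof}
Counting units shows that the complement of an open torus is a divisor with $\dim\mG$ components.
So $T'$ is the non-vanishing locus of $f\prod_{j\ne k}x_j$, for some index $k$ and a prime $f$ not associate to a variable of $\bx$.
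Since $x_k$ has zeros on $T'$, it is exchangeable.
Let $S$ be the Laurent ring in the $x_j$, $j\ne k$.
Then $\bbC[T']=S[f^{\pm1}]$ contains $x_k$ and $x'_k$, whose product lies in $S$.
Hence $x_k=pf^e$ and $x'_k=p'f^{-e}$ with $p,p'\in S$ and $e\ne0$.
If $e>0$, then $f$ divides $x_k$ in $\bbC[\mG]$, which is false.
So $f$ divides the prime $x'_k$.
\end{proof}

\subsection{Galleries and frames}
For a cyclic word $(j_p)$ in $\Gamma$, let $\Gal$ be the variety of \newword{galleries}, that is, cyclic sequences of flags with $\delta(F_{p-1},F_p)=s_{j_p}$.
Replacing a reduced segment by another reduced word for the same element changes $\Gal$ by a canonical isomorphism, and we do so freely.

A \newword{side} is a segment which is a reduced word for $w_0$.
A \newword{frame} is a pair of sides with no common letter, and the two remaining segments are its \newword{bases}.
We picture a frame as a trapezoid with the flags of the bases as vertices.
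Each triangulation by diagonals joining the two bases defines a \newword{chart}: the open set where the two ends of every diagonal are opposite.

A decoration of a flag is a lift of it to $\mG/\mN_+$.
Given a frame, decorate the flags at two diagonally opposite vertices of the trapezoid, and let $\Conf$ be the space of such decorated galleries modulo $\mG$.
This is a decorated double Bott--Samelson cell.
We use the following results of Shen and Weng \cite[Theorem~1.1, Section~3.3, Propositions~3.7 and~3.25]{SW21}.
The variety $\Conf$ is smooth and affine, of dimension $r$ plus the number of letters of the bases.
Its coordinate ring is an upper cluster algebra with the frozen variables inverted.
The charts of all triangulations, for all words of the bases related by braid moves, are cluster tori of this one structure, with exchange matrices of the form \eqref{eq: B}.

The cluster variables of $\Conf$ are homogeneous for changes of decorations, so its cluster tori are stable under them.
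The columns of its exchange matrices are primitive by Section~\ref{sec: seeds}.
So the part of a cluster torus outside a mutated one, which is the zero set of an exchange binomial, is irreducible.

Now let $u$ be reachable.
Reduced words for $w_1,u_1,\dots,w_4,u_4$ form a cyclic word of length $4\len(w_0)$, and every octagon of $Y(u)$ refines uniquely to a gallery.

\begin{lemma}\label{lem: bundle}
The map $\mG\times Y(u)\to\Gal$ which translates the gallery of an octagon is a principal bundle for a torus of dimension $2r$.
\end{lemma}
\begin{proof}
By Propositions~\ref{prop: initial}(a) and~\ref{prop: moves}, the flags $C_1,A_2$ are constant on $Z(u)$, and $\len(u_1)=\len(w_0)-\len(w_1)$.
Let $O_1\subseteq R_1$ be the set of flags at distance $w_1$ from $C_1$, and $O_2=\varphi(O_1)$.
Let $Q$ be the variety of quadruples of flags with consecutive distances $w_1,u_1,w_2$.
We claim that
\begin{equation}\label{eq: bundle}
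\mG\times O_1\to Q,\qquad(g,A)\mapsto g\cdot(A,C_1,A_2,\varphi(A))
\end{equation}
is a principal bundle for a torus of dimension $r$.

The stabilizer of $(C_1,A_2)$ is $\mH'\ltimes\mN'$, where $\mH'$ is a maximal torus and $\mN'$ is unipotent of dimension $\len(w_1)$.
Since $Q=\mG\times_{\mH'\mN'}(O_1\times O_2)$, it suffices to show that $(n,A)\mapsto(nA,n\varphi(A))$ is an isomorphism $\mN'\times O_1\to O_1\times O_2$.
Let $\mN_1$ be the group of automorphisms of $R_1$ induced by the unipotent elements fixing $C_1$.
It acts simply transitively on $O_1$.
The actions of $\mN'$ on $R_1$ and, through $\varphi$, on $R_2$ give homomorphisms $\pi_1,\pi_2\colon\mN'\to\mN_1$.
We need $n\mapsto\pi_1(n)\pi_2(n)^{-1}$ to be an isomorphism of varieties $\mN'\to\mN_1$.
This is an orbit map of a unipotent group on an affine space of the same dimension, so it suffices to check that the stabilizer is trivial.

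If $\pi_1(n)=\pi_2(n)$, then $n$ commutes with $\varphi$.
It therefore fixes $F^+$, the only flag $F\in R_1$ with $\delta(F,\varphi(F))=w_0w_2$.
As $n$ is unipotent and preserves $R_2$, it lies in $\mN_+^{\Gamma'_\rr}$, which acts faithfully on $R_2$.
By \eqref{eq: phi}, $n=\gamma_\rr(n)$, and so $n=1$.
This proves the claim.

There is a similar bundle for the quadruple $(A_3,C_3,A_4,C_4)$.
Giving $g\in\mG$ and a point of $Y(u)$ over some $X$ amounts to giving a gallery together with the lifts $(g,A_1)$ and $(gX,X^{-1}A_3)$ of its two quadruples.
So our map is the pullback of the product of the two bundles.
\end{proof}

Charts in $\Gal$ are $\mG$-stable, so they define open subsets of $Y(u)$, which we also call charts.

\begin{proposition}\label{prop: charts}
Let $u$ be a reachable state with a frame.
Then $Y(u)\to\mG$ is an open immersion, the frozen variables do not vanish on its image, and the charts are open tori.
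If one chart of the frame is a cluster torus of $\mC_\gamma$, then all of them are, for all words of the bases related by braid moves.
\end{proposition}
\begin{proof}
Let $\widehat Y\to Y(u)$ be the principal $\mH\times\mH$-bundle of decorations of the two chosen flags.
The group $\mG$ acts simply transitively on pairs formed by a decorated flag and an opposite flag.
Normalizing one side thus gives a map $\Conf\to\Gal$, and $\widehat Y=\Conf\times_\Gal(\mG\times Y(u))$.
By Lemma~\ref{lem: bundle}, $\widehat Y\to\Conf$ is a torus bundle too.
So $Y(u)$ is smooth and irreducible of dimension $r+2\len(w_0)=\dim\mG$.
It injects into $\mG$ by Propositions~\ref{prop: initial}(a) and~\ref{prop: moves}(b), and we identify it with its open image.

The preimage in $\widehat Y$ of a cluster torus of $\Conf$ is a torus, since torus bundles over tori are trivial.
It is stable under $\mH\times\mH$, and a connected group can act on a torus only by translations.
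Hence its image in $Y(u)$ is an open torus.
Both bundles have irreducible fibers, so cluster tori of $\Conf$ related by a mutation give adjacent open tori.
By Lemma~\ref{lem: tori}, only the claim on the frozen variables remains.

Let $O=\operatorname{Spec}\mL(\bx)\subseteq\mG$ for a BD word seed.
It is dense in the zero set of each frozen variable, so it suffices to consider $Y(u)\cap O$.
By the proof of Lemma~\ref{lem: Laurent}, $U=h_\gamma^{-1}(X)$ and $H_\rr$ are regular on $O$.
The morphism $Y(u)\to Z(u^0)$ is given by \eqref{eq: octagon} on a dense open set, hence on all of $Y(u)\cap O$.
There $C_1$ is opposite to $C_2$ and $C_3$ to $C_4$.
This gives $\delta(A_j,C_j)=w_j$ for $j=2,4$, and then for $j=1,3$ by applying $\varphi$.
So the octagon lies in $Y(u^0)$, and $U\in\mG^\circ$.
The frozen variables are monomials in the end minors of $U$, so they do not vanish.
\end{proof}

We call a frame \newword{good} if its charts are cluster tori of $\mC_\gamma$.

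\subsection{Changing the frame and the state}

\begin{lemma}\label{lem: sliding}
Suppose that a side of a good frame begins with the letter $i^*$, and that the base following it begins with $i$.
Then shifting this side forward by one letter gives a good frame.
\end{lemma}
\begin{proof}
The shifted segment is a side, as $s_{i^*}w_0s_i=w_0$.
Let the old side join $F_0$ to $F_n$, so that the new one joins $F_1$ to $F_{n+1}$.
In both trapezoids the diagonal $F_0F_{n+1}$ cuts off a triangle, and the remaining polygon is the same.
A triangulation of that polygon defines the same chart in both frames.
\end{proof}

If the corners $j-1$ and $j+1$ are initial, the segments $[C_{j-1},C_j]$ and $[C_{j+1},C_{j+2}]$ form a frame.
If they are final, the segments $[A_{j-1},A_j]$ and $[A_{j+1},A_{j+2}]$ form a frame.
A move at $j$ or $j+2$ preserves either assumption.

\begin{lemma}\label{lem: flip}
Let $u\to u'$ be a move at $(j,i)$, with $u$ reachable.
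Suppose that the corners $j\pm1$ are both initial or both final.
If the corresponding frame of $u$ is good, so is that of $u'$.
\end{lemma}
\begin{proof}
We find adjacent charts $T\subseteq Y(u)$ and $T'\subseteq Y(u')$.
This suffices by Lemma~\ref{lem: tori} and Proposition~\ref{prop: charts}.

Let the corners $j\pm1$ be initial.
Choose a word for $u_j$ beginning with $i$ and a word for $w_{j'}$ beginning with $i'$.
Put $E=A_{j'}$ and $E'=\varphi(C'_j)$.
Let $E''$ be the projection of $C_{j'}$ to the panel of type $i'$ containing $E$ and $E'$.
The bases of the old and the new gallery differ in two places.
First, the flag $C_j$, at the end of the side $[C_{j-1},C_j]$, is removed, and the next flag $C'_j$ takes its place.
Second, the consecutive flags $E,E''$ are replaced by $E,E',E''$.

Choose a triangulation of the old trapezoid containing the diagonal $C_{j-1}C'_j$, and let $F$ be the third vertex of the triangle on $EE''$.
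Removing the triangle at $C_j$ and adding the diagonal $FE'$ gives a triangulation of the new trapezoid.
Let $T,T'$ be the two charts.
A point of $Y(u')$ lies in $Y(u)$ exactly when $\delta(E,C_{j'})=w_{j'}$, that is, when $E\ne E''$.
Every old diagonal is a new diagonal or a new side.
Hence
\[
T'\setminus T=T'\cap\{E''=E\}.
\]

A gallery in a chart can be built from one side by adding one flag for each triangle.
The new flag ranges over a panel with two points removed: the previous flag of its base, and the projection of the third vertex of the triangle.
Build it so that $E$ comes before $E''$.
Then the condition $E''=E$ prescribes one allowed value at one step.
The locus it defines is an iterated bundle over $\mG/\mH$ with fibers $\bbC^*$, so it is irreducible.
By Lemma~\ref{lem: bundle}, so is $T'\setminus T$.

If the corners $j\pm1$ are final, read the octagon backwards, which exchanges the roles of the $A$'s and the $C$'s.
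Those corners become initial, and the passage from $u'$ to $u$ becomes a move.
The same construction applies.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

\subsection{The final state}
Fix a word $\bfi$.
Let $\bfj$ be obtained by reversing it and replacing each letter $\pm i$ by $\pm i^*$.
The chamber $k=c_{i^*}(L-q)$ of $\bfj$ corresponds to the chamber $\bar k=c_i(q)$ of $\bfi$.
Their weights are opposite, so $\Delta_k\circ\omega=\Delta_{\bar k}$.
By \eqref{eq: B}, $\tB(\bfj)=-\tB(\bfi)$ under this correspondence.
Let $\Sigma^\dagger=(\bx^\dagger,\tB^\dagger)$ be the seed obtained by composing the functions of $\Sigma_{\gamma^{-1}}(\bfj)$ with $\omega$.

\begin{proposition}\label{prop: final}
The torus $T(\bx^\dagger)$ is a cluster torus of $\mC_\gamma$.
\end{proposition}
\begin{proof}
The minors $\Delta_{c_i(q)}(U)$, $i\in\Gamma$, are all non-zero exactly when $u_{\le q}F^-$ is opposite to $Uv_{>q}F^+$.
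As $q$ grows, these flags trace minimal galleries from $F^-$ to $F^+$ and from $UF^-$ to $UF^+$.
By \eqref{eq: octagon}, the torus of any BD word seed is therefore a chart of $Y(u^0)$ for the frame $[C_2,C_3],[C_4,C_1]$.
So this frame is good.
We change it in four steps, each of which preserves goodness.
\begin{enumerate}[(1)]
\item Perform moves at the corners $1$ and $3$ until they are final (Proposition~\ref{prop: moves}(c) and Lemma~\ref{lem: flip}).
\item Now $u_4=w_0u_1w_0$ and $u_2=w_0u_3w_0$. Use for $u_4,u_2$ the starred words of $u_1,u_3$, and shift the sides to $[A_1,A_2],[A_3,A_4]$ by Lemma~\ref{lem: sliding}.
\item Perform moves at the corners $2$ and $4$ until the state is $u^\infty$.
\item Both bases are now reduced words for $w_0$. Give each of them the starred word of the preceding side, and shift the sides to $[A_2,A_3],[A_4,A_1]$.
\end{enumerate}
The four residues of $\gamma^{-1}$ over $\omega(X)$ are $\omega R_2,\omega R_1,\omega R_4,\omega R_3$, and $\omega$ intertwines the maps $\varphi$.
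Thus an octagon lies in $Y(u^\infty)$ exactly when $\omega A_2,\omega A_1,\omega A_4,\omega A_3$ are the flags $C_1,C_2,C_3,C_4$ of a point of $Y(u^0)$ for $\gamma^{-1}$.
Our last frame corresponds to the frame $[C_2,C_3],[C_4,C_1]$ there.
By the first paragraph, applied to $\gamma^{-1}$, one of its charts is $T(\bx^\dagger)$.
\end{proof}

\subsection{The $c$-vectors}
\begin{proof}[Proof of Theorem~\ref{thm: main}]
In rank $1$ the only pair is $(0,0)$ and the theorem is immediate, so let $r\ge2$.
By Proposition~\ref{prop: final}, a sequence of mutations takes $\Sigma_\gamma(\bfi)$ to a seed $\Sigma'=(\bx',\tB')$ with $T(\bx')=T(\bx^\dagger)$.
Both clusters consist of equations of the components of the complement of this torus.
So they agree up to scalars, and we label both by the chambers of $\bfj$.

\emph{Comparison of the matrices.}
Fix $k$, invert all the other variables of the cluster in $\bbC[\mG]$, and let $S$ be the Laurent ring they generate.
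By completeness, the elements of $S$ divisible by $x'_k$ form the zero ideal if $k$ is frozen in $\Sigma'$, and the ideal $(1+y'_k)$ otherwise.
The same holds for $\Sigma^\dagger$.
So the two seeds have the same exchangeable indices, and $y'_k=(y_k^\dagger)^{\eta_k}$ with $\eta_k=\pm1$.
Both principal parts are skew-symmetrizable, and that of $\tB^\dagger$ is connected.
Hence $\eta_k=\eta$ does not depend on $k$.
Mutations of the two seeds then agree up to scalars, which proves (b).

\emph{Initial terms.}
Fix an admissible $\nu$, and let $y_k$ be the $y$-variables of $\Sigma_\gamma(\bfi)$.
By Lemmas~\ref{lem: degeneration} and~\ref{lem: yt}, $y_k$ has positive order if $k$ is thawed.
If $k$ is ordinary, it has order $0$ and initial term $y_k^\Phi$, the $y$-variable of $\Sigma(\bfi)$.
The involution $\omega$ exchanges $\nu$ with $-\nu$, which is admissible for $\gamma^{-1}$.
So $y_k^\dagger$ has positive order for thawed $k$.
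For ordinary $k$ it has order $0$ and initial term $(y_{\bar k}^\Phi)^{-1}$.

In \eqref{eq: c}, the polynomials $P_k(y),Q_k(y)$ have order $0$.
Their initial terms are polynomials with constant term $1$ in the ordinary $y^\Phi_\ell$, which are algebraically independent.
Let $k$ be ordinary.
Then $y^{c_k}$ has order $0$, so by sign coherence the thawed coordinates of $c_k$ vanish.
Comparing initial terms gives $c_k=-\eta\,\mathbf e_{\bar k}$, where $\mathbf e_{\bar k}$ is a unit vector.
By the second formula in \eqref{eq: c}, $b'_{k\ell}$ and $b_{\bar k\bar\ell}$ have the same sign for ordinary $k,\ell$.
But $b'_{k\ell}=\eta b^\dagger_{k\ell}=-\eta b_{\bar k\bar\ell}$, and some of these entries are non-zero by Theorem~\ref{thm: ES}(d).
Therefore $\eta=-1$.

We conclude that $c_k=\mathbf e_{\bar k}$ for ordinary $k$, and that the ordinary block of $B'$ is the principal part of $\tB(\bfi)$.
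For thawed $k$, the function $y'_k$ has negative order, so $c_k$ has a negative thawed coordinate.

\emph{The end of the sequence.}
Apply to the ordinary indices of $\Sigma'$ a reddening sequence of $\Sigma(\bfi)$.
Their $c$-vectors evolve as they do for $\Sigma(\bfi)$, with thawed coordinates $0$, and end up non-positive.
Each of these mutations adds to the other $c$-vectors multiples of the $c$-vector of the mutated index.
So the $c$-vectors of the thawed indices keep their negative thawed coordinate, and are non-positive by sign coherence.
The whole sequence is reddening.
\end{proof}

\section{Canonical bases}\label{sec: bases}

\subsection{Theta functions}
Let $(\bx,\tB)$ be a seed of full rank with a reddening sequence.
Each Laurent monomial $m$ in $\bx$ has a theta function $\vartheta_m=m\,\Theta_m(y)$.
The polynomial $\Theta_m$ has constant term $1$, and depends only on $B$ and on the exchangeable exponents of $m$.
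We use three known facts.
\begin{enumerate}[(T1)]
\item The $\vartheta_m$ form a basis of the upper cluster algebra with the frozen variables inverted. This basis is independent of the seed and contains the cluster monomials. Its structure constants and Laurent coefficients are non-negative integers. See \cite[Theorem~0.3 and Proposition~0.14]{GHKK18} and \cite[Appendix~A]{Qin19}.
\item Setting some variables $y_k$ to $0$ in $\Theta_m$ gives the polynomial $\Theta_m$ of the seed in which these $k$ are frozen. Indeed, this specialization sends the scattering diagram and its broken lines to those of that seed; compare \cite{Qin24}.
\item If a valuation $\mathrm v$ is monomial in $\bx$, then $\mathrm v(\sum a_m\vartheta_m)=\min\{\mathrm v(\vartheta_m)\mid a_m\ne0\}$ for every finite sum \cite[Theorems~1.1(1) and~1.4]{CMMM25}. Here \emph{monomial} means that the value of a Laurent polynomial is the least value of its terms.
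\end{enumerate}

By Theorems~\ref{thm: main} and~\ref{thm: complete}, these facts apply to $\Sigma_\gamma(\bfi)$.
The orders of vanishing along the frozen divisors are monomial valuations.
So by (T1) and (T3), the regular theta functions form a basis $\bB_\gamma$ of $\bbC[\mG]$ satisfying Theorem~\ref{thm: bases}(a).

\begin{proof}[Proof of Theorem~\ref{thm: bases}(b)]
Let $\nu$ be admissible.
For a Laurent monomial $m$ in $\bx$, the function $m\circ h_\gamma$ is a Laurent monomial in the $\Delta_k$ with the same ordinary exponents, and this correspondence is bijective.
The thawed $y_k$ have positive order, and the ordinary ones have order $0$ with the standard $y$-variables as initial terms.
By (T2), $\ini\vartheta_m$ is the standard theta function of $m\circ h_\gamma$.

The initial term of a regular function is regular.
So taking initial terms is an injection $\bB_\gamma\to\bB_{(0,0)}$, independent of $\nu$.
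Now expand $f\in\bB_{(0,0)}$ in $\bB_\gamma$.
The initial terms of the summands are linearly independent, so $f=\ini f$ is a linear combination of some of them.
Thus $f$ is one of them, and the injection is a bijection.

If $f$ has bidegree $\lambda$ and $\lambda'$ occurs in $f^\gamma-f$, then $(\lambda'-\lambda)(\nu)>0$ for every admissible $\nu$.
This means that $\lambda'-\lambda\in K_\gamma\setminus\{0\}$.
\end{proof}

\subsection{The Peter--Weyl filtration}
Let $\xi$ be a strictly dominant cocharacter of $\mH$.
For $0\ne f\in\bbC[\mG]$ let $\deg f$ be the largest $\lambda(\xi)$ such that $f$ has a non-zero component in $M_\lambda$.
The associated graded ring is $\bigoplus_\lambda V(\lambda)^*\otimes V(\lambda)$ with the Cartan product, which is a domain.
So $-\deg$ extends to a valuation of $\bbC(\mG)$, invariant under $\mG\times\mG$.

\begin{lemma}\label{lem: PW}
The valuation $-\deg$ is monomial in the cluster of every BD word seed.
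\end{lemma}
\begin{proof}
We first show that it is monomial in the $\Delta_k$.
The leading form of $\Delta_k$ is the tensor product of the extremal vectors labeled by $\lambda_k^\rr$ and $\lambda_k^\cc$.
The distinct extremal vectors along a reduced word for $w_0$ are algebraically independent in $\bbC[\mG]^{\mN_+}$, being part of a standard cluster.
At each level, passing to the next chamber replaces one of the two vectors by one that has not occurred before.
Hence the leading forms of the $\Delta_k$ are algebraically independent, as required.
The valuation is then also monomial in the $\Phi_k$.

It remains to prove that $\deg(f\circ h_\gamma)=\deg f$ for $f\in\bbC[\mG]$.
By \eqref{eq: n} and its transpose, regular functions of $H_\rr$ and $H_\cc$ have degree at most $0$.
For $f\in M_\lambda$, the function $f(H_\rr UH_\cc)$ is a combination of elements of $M_\lambda$ with such coefficients.
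So $\deg(f\circ h_\gamma)\le\deg f$ for all $f$.

For the opposite inequality we may therefore discard the components of $f$ of lower degree.
Then $\deg(\ini f)=\deg f$ for admissible $\nu$.
The function $f\circ h_\gamma\in\bbC[\mG^\circ]$ is a finite sum of eigenfunctions of the $\rho_z$ with distinct weights.
Each of them is a linear combination of translates of $f\circ h_\gamma$, so it has degree at most $\deg(f\circ h_\gamma)$.
By Lemma~\ref{lem: degeneration}, one of them is $\ini f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: bases}(c) and Corollary~\ref{cor: representations}]
By Lemma~\ref{lem: PW} and (T3), the sum of the $M_\mu$ with $\mu(\xi)\le\lambda(\xi)$ is spanned by a subset of $\bB_\gamma$.
The map $h_\gamma$ commutes with the center of $\mG$, and the center fixes the $y_k$.
So the elements of $\bB_\gamma$ are eigenfunctions of the center.
Intersecting the above spaces for all $\xi$ with the eigenspace containing $M_\lambda$ gives $\bigoplus_{\mu\le\lambda}M_\mu$.
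This proves (c).

If $\gamma_\cc=0$, right multiplication by $\mH$ commutes with $h_\gamma$ and fixes the $y_k$.
So the basis consists of weight vectors for this action.
The part of weight $\lambda$ in $\bigoplus_{\mu\le\lambda}M_\mu$ is the summand $V(\lambda)^*$ of $\bbC[\mG]^{\mN_+}$, which is therefore spanned by basis elements.
It is finite-dimensional and closed under taking initial terms, so the bijection in (b) restricts to it.
Positivity of the Cartan products follows from (a).
\end{proof}

\begin{example}
Let $\mG=SL_3$ and $\gamma=(\{2\to1\},0)$, and let $p_1,p_2,p_3$ be the entries of the first column.
Then $h_\gamma^{-1}(X)=\se_1(-p_2/p_3)X$.
The seed of the word $(1,2,1,-1,-2,-1)$ contains $q=p_1p_3-p_2^2$, $p_2$ and the thawed variable $p_3$, whose exchange relation is $p_3p_1=q+p_2^2$.
The basis of $\bigoplus_nV(n\varpi_1)^*=\bbC[p_1,p_2,p_3]$ thus consists of the monomials in $q,p_2,p_3$ and those in $q,p_2,p_1$.
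Their initial terms are the monomials in $p_1,p_2,p_3$, and $(p_1p_3)^\gamma=q$.
\end{example}

\subsection{The basis determines the pair}
\begin{proof}[Proof of Theorem~\ref{thm: bases}(d)]
We first recover the frozen variables.
Multiplication by a monomial in them maps $\bB_\gamma$ into itself.
Conversely, suppose that multiplication by $\vartheta_m\in\bB_\gamma$ does so.
For a monomial $m'$ with large exponents we get $m'\vartheta_m=\vartheta_{mm'}=mm'$.
So $\vartheta_m$ is a monomial in $\bx$, and for the same reason in every adjacent cluster.
It therefore involves only frozen variables.

Hence $\bB_\gamma$ determines the product $f$ of the frozen variables.
By Theorem~\ref{thm: ES}(a), $f\circ h_\gamma$ is the product $\Pi$ of all the end minors, which has bidegree $0$.
By Lemma~\ref{lem: degeneration}, all bidegrees occurring in $f$ lie in $K_\gamma$.

Let $a$ be a row root.
Choose $\nu$ with $\beta_a(\nu)=0$ and with positive values on the bidegrees of all the other roots.
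In the notation of Lemmas~\ref{lem: degeneration} and~\ref{lem: yt}, $h_{\gamma'}^{-1}(X)=\se_g(-\chi(X))X$.
By \eqref{eq: minors},
\[
\ini f=\Pi\circ h_{\gamma'}^{-1}=\Pi\cdot\big(1-\chi\Delta_{k_1}/\Delta_{k_0}\big).
\]
So $\beta_a$ occurs in $f$, and the same holds for column roots.
The bidegrees of $f$ thus span $K_\gamma$.
The extremal rays of this simplicial cone are spanned by the $\beta_a$, and they determine $\gamma$.
\end{proof}

\end{document}
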